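# Optimal kernels and kernel lower bounds for weighted $d$-matroid intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Kakimura, Kobayashi and Terao gave a randomized reachable kernel of size $O(k^d\log k)$ for the intersection of one arbitrary matroid with $d-1$ partition matroids. We give a deterministic one of the optimal size $O(k^d)$, also for transversal and cographic matroids. For laminar matroids we reduce their quasi-polynomial bound to a polynomial one. We then show that $d$-matroid intersection has no polynomial kernel in general, which answers the question they left open. This holds for $d=3$, unconditionally in the oracle model, and for explicitly represented matroids unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.

## 1. Introduction

Fix $d\ge2$. An instance consists of matroids $M_0,\dots,M_{d-1}$ on a set $E$, weights $w:E\to\mathbb R_{\ge0}$, and an integer $k\ge2$. A set is *feasible* if it is independent in every $M_i$. We seek a heaviest feasible set of size at most $k$.

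A set $R\subseteq E$ is a **reachable kernel** if, for every feasible $X$ with $|X|\le k$ and every $x\in X$,

$$\text{some } y\in R\setminus(X-x) \text{ has } w(y)\ge w(x) \text{ and } X-x+y \text{ feasible.}\tag{1}$$

By repeated exchanges, such an $R$ contains an optimal solution. In [HKKT] it is called a deterministic reachable kernel.

A random set $R$ is a **weak reachable kernel** if (1) holds with probability at least $2/3$ for each fixed pair $(X,x)$. The randomized notion of [HKKT] lies between these two. Our upper bounds are for the strongest notion, and our lower bounds hold for the weakest.

A partition matroid is *simple* if all its capacities are 1. A matroid is *$g(k)$-coverable* if the closure of each independent set of size at most $k$ contains at most $g(k)$ parallel classes. Graphic matroids are $O(k^2)$-coverable and cographic matroids are $O(k)$-coverable [HKKT]. Transversal matroids, which include partition matroids, are given by bipartite graphs. Laminar matroids are given by laminar families with capacities. Other matroids are given by independence oracles unless stated otherwise.

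### Previous results

- For arbitrary matroids, Huang and Ward [HW] construct a reachable kernel of size $O(d^{(k-1)d})$.
- If all matroids are represented over one field, representative families give size $O(k^d)$ [Mar, FLPS]. This method cannot handle an oracle matroid.
- For arbitrary $M_0$ and structured $M_1,\dots,M_{d-1}$, the best bounds are the randomized ones of [HKKT], listed below. Their deterministic construction covers only $d=2$ and $g(k)$-coverable $M_1$, and has size $k^2(g(k)+1)$.
- For $d\ge3$, kernels of size $O(k^{d-\varepsilon})$ would imply $\mathrm{coNP}\subseteq\mathrm{NP/poly}$ [DM]. Whether a polynomial kernel exists for fixed $d$ is stated as open in [HKKT].

### New results

In this table, $M_0$ is arbitrary.

| $M_1,\dots,M_{d-1}$ | Previous size | New size | Lower bound proved here |
|---|---|---|---|
| partition, transversal, cographic | $O(k^d\log k)$, randomized | $O(k^d)$, deterministic | $\Omega(k^d)$ |
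| graphic | $O(k^{2d-1}\log k)$, randomized | $O(k^{2d-1})$, deterministic | $k^{2d-1}/\operatorname{polylog}k$ |
| laminar | $k^{O(d\log k)}$, randomized | $O(k^{2d-1})$ randomized; $k^{O(d)}$ deterministic | $\Omega(k^d)$ |
| binary, or arbitrary | $2^{O(dk\log d)}$ [HW] | — | $2^{\Omega(dk)}$ |

**Theorem 1.** Let $M_0$ be arbitrary. Suppose each $M_i$ with $i\ge1$ has one of the following types, and define $s_i$ accordingly:

- transversal, with $s_i=6k$;
- $g_i(k)$-coverable for a given $g_i(k)$, with $s_i=6g_i(k)$;
- laminar, with $s_i=k^{O(1)}$.

Then a reachable kernel of size at most $k\prod_i s_i$ can be computed in deterministic polynomial time.

A randomized polynomial-time algorithm achieves $s_i=2k^2$ for laminar matroids. Its output is a reachable kernel with probability at least $1-2^{-|E|}$.

**Theorem 2.** Fix a prime power $q$. For all large $k$ there are instances with weights in $\{0,1\}$ on which every weak reachable kernel has expected size

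- **(a)** $\Omega(k^d)$, where all matroids are simple partition matroids;
- **(b)** $\Omega(k^{2d-1}/\log^{2d-2}k)$, where $M_1,\dots,M_{d-1}$ are graphic;
- **(c)** $2^{\Omega(dk/q)}$, where $M_1,\dots,M_{d-1}$ are $\mathbb F_q$-representable.

Part (a) is the standard grid example, included for comparison. The next theorem does not assume reachability.

**Theorem 3.** Consider the problem of deciding whether three matroids have a common independent set of size $k$, where $M_1$ is given by a binary matrix and $M_2$ is a given simple partition matroid.

- **(a)** If $M_0$ is given by a ternary matrix, the problem has no polynomial kernel unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.
- **(b)** Let $M_0$ be given by an oracle, let $k$ be large, and let $4k\le N\le2^{k/400}$. Consider a randomized algorithm that makes at most $2^{k/400}$ queries, then selects a set $R$ with $|R|\le N/20$, and then makes unlimited queries inside $R$. No such algorithm solves all $N$-element instances with error probability at most $1/3$.

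Apply (b) with $N=\lfloor2^{\varepsilon k}\rfloor$ for a small enough constant $\varepsilon$. It follows that any polynomial-time algorithm returning a subset of $E$ that preserves the optimum with probability $2/3$ must sometimes return $2^{\Omega(k)}$ elements. So the Huang–Ward kernel is optimal up to the base of the exponential, and Theorem 1 cannot allow a second arbitrary matroid. Both parts extend to $d>3$ by adding free matroids.

## 2. Kernels from separating lists

Like [HKKT], we run the greedy algorithm for $M_0$ on many subsets of $E$. They keep every element that is ever selected. We keep only those selected often, so the number of subsets no longer affects the kernel size. Bodwin, Dinitz and Robelle [BDR] used a similar frequency test, together with hashing, for fault-tolerant spanners.

In Sections 2 and 3 we delete all loops and assume $k\le|E|$.

An *extension* in a matroid $M$ is a pair $(A,x)$ such that $x\notin A$ and $A+x$ is independent of size at most $k$. A set $Y$ *separates* $(A,x)$ if
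$$x\in Y\qquad\text{and}\qquad Y\cap\operatorname{cl}_M(A)\subseteq A .$$
A list of subsets of $E$ is *$s$-separating* if every extension is separated by at least a $1/s$ fraction of its entries.

**Lemma 4.** Given an $s_i$-separating list $\mathcal Y_i$ for each $M_i$ with $i\ge1$, one can compute a reachable kernel of size at most $k\prod s_i$ in time polynomial in $|E|$ and the lengths of the lists.

*Proof.* Put $s=\prod s_i$, and fix a total order of $E$ by non-increasing weight. For each tuple $(Y_1,\dots,Y_{d-1})\in\prod\mathcal Y_i$, run the greedy algorithm for $M_0$ on $\bigcap Y_i$ in this order, stopping once $k$ elements are selected. Let $R$ consist of the elements selected in at least a $1/s$ fraction of the runs. Counting selections gives $|R|\le ks$.

Given $X$ and $x$, put $A=X-x$. Let $y$ be the first element outside $\bigcup_{i=0}^{d-1}\operatorname{cl}_i(A)$. Since $x$ lies outside this union, $y$ exists and $w(y)\ge w(x)$. Also $y\notin A$, and $A+y$ is feasible.

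In at least a $1/s$ fraction of the runs, every $Y_i$ separates $(A,y)$. Consider such a run. An element of $\bigcap Y_i$ preceding $y$ lies in some $\operatorname{cl}_i(A)$, and if $i\ge1$ it lies in $A$. So all these elements lie in $\operatorname{cl}_0(A)$. This flat has rank at most $k-1$ and does not contain $y$, so the run selects $y$. Hence $y\in R$. ∎

**Lemma 5.** Given a finite set $W$ and an integer $g\ge1$, one can construct in polynomial time a list of subsets $S\subseteq W$ with the following property. For all $D\subseteq W$ with $|D|\le g$ and all $v\in W\setminus D$, at least a $1/(6g)$ fraction of the entries contain $v$ and avoid $D$.

*Proof.* We may assume $g\le|W|$. Let $b$ be a power of two with $2g\le b<4g$. Embed $W$ in the smallest field $\mathbb F$ of characteristic two with $|\mathbb F|\ge\max(b,|W|)$, and fix $T\subseteq\mathbb F$ of size $|\mathbb F|/b$. List the sets $\{u\in W:\alpha u+\beta\in T\}$ for $(\alpha,\beta)\in\mathbb F^2$.

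In a random entry, the elements appear pairwise independently, each with probability $1/b$. So the required fraction is at least $1/b-g/b^2\ge3/(16g)$. ∎

**Coverable matroids.** Apply Lemma 5 with $g=g(k)$ to the set $W$ of parallel classes. Let $Y$ be the union of the classes in $S$. Given an extension $(A,x)$, take $D$ to be the set of classes in $\operatorname{cl}(A)$, and $v$ the class of $x$. This shows that the list is $6g(k)$-separating.

**Transversal matroids.** Let the bipartite graph have sides $E$ and $W$. Apply Lemma 5 with $g=k$, and let $Y$ be the set of elements with a neighbour in $S$. Given an extension $(A,x)$, fix a matching of $A+x$. Let $D$ be the set of partners of $A$, and $v$ the partner of $x$.

Suppose $v\in S$ and $S\cap D=\emptyset$. Then $x\in Y$. Every $e\in Y\setminus A$ has a neighbour outside $D$, so $A+e$ is independent. The list is therefore $6k$-separating.

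To prove Theorem 1, it remains to treat laminar matroids.

## 3. Laminar matroids

Let $M$ be defined by the constraints $|I\cap Z|\le c(Z)$, for $Z$ in a laminar family $\mathcal L$ of nonempty sets. Add the constraint that $E$ has capacity $k$, and that each singleton has capacity 1. Then replace each $c(Z)$ by the least capacity of a member containing $Z$. This does not change the independent sets of size at most $k$. Now $c$ is monotone and $1\le c\le k$.

Fix an extension $(A,x)$. Call $Z\in\mathcal L$ *tight* if $|A\cap Z|=c(Z)$. The maximal tight sets $Z_1,\dots,Z_m$ partition $\operatorname{cl}(A)$, and none contains $x$.

Let $U_j$ be the smallest member of $\mathcal L$ containing $Z_j+x$. Number the sets so that $U_1\subseteq\dots\subseteq U_m$. Put
$$c_j=c(Z_j),\qquad \sigma_j=1+c_1+\dots+c_j,\qquad\sigma_0=1 .$$
The set $U_j$ contains $x,Z_1,\dots,Z_j$, and $A+x$ is independent. Therefore
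$$\sigma_j\le|(A+x)\cap U_j|\le c(U_j)\le k.\tag{2}$$

### 3.1 A randomized $2k^2$-separating list

Declare each $Z\in\mathcal L\setminus\{E\}$ *open* independently with probability $c(Z)/c(Z^+)$, where $Z^+$ is its parent. Declare $E$ open. Let $Y$ be the set of elements that lie only in open sets.

**Lemma 6.** The set $Y$ separates $(A,x)$ with probability at least $1/k^2$.

*Proof.* The probabilities along a chain telescope, so $\Pr[x\in Y]=1/c(E)\ge1/k$.

Let $D_j$ be the event that some $Z\in\mathcal L$ with $Z_j\subseteq Z\subsetneq U_j$ is not open. This event implies $Y\cap Z_j=\emptyset$. By (2),
$$\Pr[D_j]=1-\frac{c_j}{c(U_j)}\ge\frac{\sigma_{j-1}}{\sigma_j}.$$
The events $D_j$ are decreasing. Decreasing events in a product measure are positively correlated [Har], so
$$\Pr\Big[\bigcap_jD_j\Big]\ge\prod_j\frac{\sigma_{j-1}}{\sigma_j}=\frac1{\sigma_m}\ge\frac1k .$$
These events depend only on sets that do not contain $x$. Hence their intersection is independent of the event $x\in Y$. ∎

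Draw $8k^2(3|E|+d)$ independent copies of $Y$. By the Chernoff bound, a fixed extension is separated by less than a $1/(2k^2)$ fraction of them with probability at most $e^{-3|E|-d}$. There are at most $4^{|E|}$ extensions. So the list is $2k^2$-separating except with probability at most $2^{-|E|}/d$. With Lemma 4, this proves the randomized part of Theorem 1.

### 3.2 A deterministic $k^{O(1)}$-separating list

We do not optimize the exponent. Put
$$h=\lceil\log_2k\rceil,\qquad P=\{1,2,4,\dots,2^{h-1}\},\qquad I_j=\{c_j,\dots,\sigma_j-1\}.$$
For $e\in E$ and $t\in[k-1]$, let $e[t]$ be the largest member of $\mathcal L$ that contains $e$ and has capacity at most $t$. By (2) and monotonicity,

$$\text{if }t\in I_j,\text{ then }e[t]\text{ is the same for all }e\in Z_j,\text{ and differs from }x[t].\tag{3}$$

**Thresholds.** Let $\mathcal T$ be the family of all sets obtained as follows. Choose disjoint nonempty intervals $[\alpha,\beta)\subseteq[0,h)$ with integer endpoints. For each interval, add to $P$ one positive multiple of $2^\alpha$ smaller than $\min(k,2^{\beta+1})$.

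There are at most $4^h$ choices of intervals, and at most $4^{\beta-\alpha}$ choices of each multiple. Thus $|\mathcal T|\le16^h$. Each $T\in\mathcal T$ has at most $2h$ elements.

We claim that some $T\in\mathcal T$ meets every $I_j$. Write $\alpha_j=\lfloor\log_2\sigma_j\rfloor$.

- If $\sigma_j\le2\sigma_{j-1}$, then $2c_j\le\sigma_j$, so $I_j$ meets $P$.
- Otherwise $\alpha_{j-1}<\alpha_j$. Since $I_j$ consists of $\sigma_{j-1}$ consecutive integers, it contains a multiple of $2^{\alpha_{j-1}}$. This multiple is smaller than $\min(k,2^{\alpha_j+1})$.

The intervals $[\alpha_{j-1},\alpha_j)$ are disjoint, so the claim follows.

**The list.** Given $r$ and $\varepsilon$, Naor and Naor [NN] construct, in time $\operatorname{poly}(r/\varepsilon)$, a list of $r$-bit strings in which every pattern on any $i$ positions has frequency within $\varepsilon$ of $2^{-i}$. Take such a list $\Xi$ with positions $[k-1]\times\mathcal L$ and $\varepsilon=2^{-18h-1}$. A pattern on $i\le18h$ positions then has frequency between $2^{-i-1}$ and $2^{-i+1}$. Define
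$$Y(\xi,T)=\{e:\ \xi(t,e[t])=1\text{ for all }t\in T\}.$$
Our list consists of the sets $Y(\xi,P)\cap Y(\eta,T)$ for $(\xi,\eta,T)\in\Xi^2\times\mathcal T$. It can be built in polynomial time and does not depend on $(A,x)$.

**Analysis.** Choose $(\xi,\eta,T)$ uniformly. Then $x\in Y(\xi,P)$ with probability at least $2^{-h-1}$. Condition on this event.

Put $p_j=|P\cap I_j|$. The least power of two that is at least $c_j$ is smaller than $2c_j$, so $2^{p_j}\cdot2c_j\ge\sigma_j$. By (3), $Z_j$ meets $Y(\xi,P)$ only if $p_j$ further specified bits equal 1. This has conditional probability at most $4\cdot2^{-p_j}\le8c_j/\sigma_j$. Moreover,
$$\sum_j\frac{c_j}{\sigma_j}\le\sum_j\ln\frac{\sigma_j}{\sigma_{j-1}}\le\ln k\le h .$$
By Markov's inequality, with conditional probability at least $1/2$, at most $16h$ of the sets $Z_j$ meet $Y(\xi,P)$. Fix such a $\xi$.

With probability at least $16^{-h}$, the set $T$ meets every $I_j$. In that case, prescribing at most $2h$ ones of $\eta$ puts $x$ in $Y(\eta,T)$. By (3), prescribing at most $16h$ zeros at other positions removes all the surviving $Z_j$. This pattern has probability at least $2^{-18h-1}$.

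So the list is $2^{23h+3}$-separating. This completes the proof of Theorem 1. ∎

## 4. Lower bounds for reachable kernels

### 4.1 Matroids with prescribed flats

The classical construction of paving matroids turns sets with small *pairwise* intersections into flats. The next lemma needs only small $a$-wise intersections. It therefore applies to dense random sets, with rank logarithmic in the size of the system.

**Lemma 7.** Let $a\ge1$ and $r\ge2a$ be integers. Let $H_1,\dots,H_n$ be subsets of a finite set $U$, any $a$ of which have at most $r-2a$ common elements. Write $H_B=\bigcap_{j\in B}H_j$, with $H_\emptyset=U$. Call $I\subseteq U$ independent if
$$|I\cap H_B|\le r-|B|\qquad\text{for all }B\subseteq[n]\text{ with }|B|\le a.\tag{4}$$
This defines a loopless matroid of rank at most $r$ in which every $H_j$ is a flat.

*Proof.* If $a\le|B|\le2a$, then $|H_B|\le r-2a\le r-|B|$. So independent sets satisfy the inequality in (4) for all $B$ with $|B|\le2a$.

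Every minimal dependent set $C$ has a *witness*: a set $B$ with $|B|\le a$, $C\subseteq H_B$ and $|C|=r-|B|+1$. In particular $|C|\ge2$.

Let $C\ne C'$ be minimal dependent sets with witnesses $B$ and $B'$. The set $C\cap C'$ is independent and lies in $H_{B\cup B'}$, so $|C\cap C'|\le r-|B\cup B'|$. Hence
$$|C\cup C'|\ge(r-|B|+1)+(r-|B'|+1)-(r-|B\cup B'|)=r-|B\cap B'|+2 .$$
Since $C\cup C'\subseteq H_{B\cap B'}$, it remains dependent after any one element is deleted. This is the circuit elimination axiom. The case $B=\emptyset$ of (4) bounds the rank.

Suppose $H_j$ is not a flat. Then some circuit $C$ has exactly one element $e$ outside $H_j$. Its witness $B$ does not contain $j$. The independent set $C-e$ lies in $H_{B+j}$ and has size $r-|B|>r-|B+j|$. This is impossible because $|B+j|\le2a$. ∎

### 4.2 Critical systems

A *critical system of size $n$* consists of loopless rank-$k$ matroids $N_0,\dots,N_{d-1}$ and, for each $i$ and each $j\in[n]$, an element $e_i^j$ and a flat $F_i^j$ of $N_i$, such that:

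- $e_i^j\notin F_i^j$ for all $i$ and $j$;
- for all $l\ne j$, there is an $i$ with $e_i^l\in F_i^j$.

**Lemma 8.** A critical system of size $n$ yields an instance with weights in $\{0,1\}$ on which every weak reachable kernel has expected size at least $2n/3$. In this instance, $M_i$ is obtained from $N_i$ by adding parallel elements.

*Proof.* Let $E=\prod_iE(N_i)$. A set of tuples is independent in $M_i$ if their $i$th coordinates are distinct and independent in $N_i$. The tuples $e^j=(e^j_0,\dots,e^j_{d-1})$ are distinct. Give them weight 1, and give all other tuples weight 0.

Fix $j$. Extend each $F_i^j$ to a hyperplane avoiding $e_i^j$, with basis $b_{i,1},\dots,b_{i,k-1}$. Let
$$A=\{(b_{0,t},\dots,b_{d-1,t}):t\in[k-1]\}.$$
Then $X=A+e^j$ is feasible, and every $e^l$ with $l\ne j$ lies in some $\operatorname{cl}_i(A)$. So for $x=e^j$, the only possible $y$ in (1) is $e^j$. Hence $\Pr[e^j\in R]\ge2/3$. ∎

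**Lemma 9.** Let $m=d-1$ and $a=\lfloor k/3\rfloor\ge2$. Let $N_1,\dots,N_m$ be loopless rank-$k$ matroids represented over $\mathbb F_q$. Suppose that elements $e_i^j\in E(N_i)$, for $j\in[n]$, satisfy
$$\sum_{i=1}^m\operatorname{rank}\{e_i^l:l\in I\}\ge m+2q\ln n\qquad\text{for all }I\subseteq[n]\text{ with }|I|=a.\tag{5}$$
Then they extend to a critical system of size $n$.

*Proof.* Independently for all $i$ and $j$, choose a uniformly random linear functional $\phi_i^j$ with $\phi_i^j(e_i^j)=1$. Let $F_i^j$ be the flat of $N_i$ on which it vanishes. Put
$$H_j=\{l\in[n]-j:\ e_i^l\notin F_i^j\text{ for all }i\in[m]\}.$$

Fix $j$ and an $a$-set $I$, and let $\rho_i$ be the $i$th rank in (5). Some $\rho_i-1$ of the vectors $e_i^l$ with $l\in I$ are linearly independent together with $e_i^j$. The values of $\phi_i^j$ on these vectors are independent and uniform. Thus
$$\Pr[I\subseteq H_j]\le(1-1/q)^{\sum_i(\rho_i-1)}\le n^{-2}.$$
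The sets $H_j$ are independent. So the probability that some $a$ of them share $a$ elements is at most $\binom na^2n^{-2a}<1$.

Fix an outcome in which this does not happen. Since $a\le k-2a$, Lemma 7 applies with $U=[n]$ and $r=k$. Add coloops to the resulting matroid to obtain a matroid $N_0$ of rank $k$. Set $e_0^j=j$ and $F_0^j=H_j$. The definition of $H_j$ makes the system critical. ∎

**Lemma 10.** Let $\ell>12$, $1\le a\le\ell/3$ and $n\le2^{m\ell/4}$. There are nonzero vectors $u_i^j\in\mathbb F_q^\ell$, for $i\in[m]$ and $j\in[n]$, such that every $a$-set $I\subseteq[n]$ satisfies $\sum_i\operatorname{rank}\{u_i^l:l\in I\}>ma/2$.

*Proof.* Choose the nonzero vectors independently and uniformly. Fix $I$, and expose its $ma$ vectors one at a time. Each lies in the span of the earlier vectors with the same $i$ with conditional probability at most $q^{a-\ell}\le2^{-2\ell/3}$.

If $I$ fails, this happens at least $ma/2$ times, which has probability at most $2^{ma}2^{-ma\ell/3}$. There are at most $2^{ma\ell/4}$ sets $I$. The total failure probability is at most $2^{ma(1-\ell/12)}<1$. ∎

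### 4.3 Proof of Theorem 2

By Lemma 8, it suffices to construct critical systems. Let $m=d-1$ and $a=\lfloor k/3\rfloor$.

**(a)** Let each $N_i$ be the free matroid on $[k]$. Let $e^j$ range over $[k]^d$, and put $F_i^j=[k]-e_i^j$.

**(b)** Let $N_1,\dots,N_m$ be the graphic matroid of $K_{k+1}$, represented over $\mathbb F_2$. Put
$$\rho=\lceil m+4(2m+1)\ln k\rceil,\qquad\mu=\lfloor a/\rho^{2m}\rfloor .$$
List every $m$-tuple of edges $\mu$ times. The list has length
$$n=\mu\binom{k+1}2^m=\Omega\big(k^{2m+1}/\log^{2m}k\big),$$
and $n\le k^{2m+1}$.

Any $a$ entries include at least $\rho^{2m}$ distinct tuples. So they include at least $\rho^2$ distinct edges in some coordinate. A simple graph of rank $t$ has at most $t^2$ edges. Hence that coordinate has rank at least $\rho\ge m+4\ln n$, and Lemma 9 applies.

**(c)** Let $N_1,\dots,N_m$ consist of all nonzero vectors of $\mathbb F_q^k$. Put
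$$n=\big\lfloor e^{m(a-2)/(4q)}\big\rfloor\le2^{mk/4}.$$
Then $ma/2\ge m+2q\ln n$. So the vectors from Lemma 10, with $\ell=k$, satisfy (5), and Lemma 9 applies. ∎

### 4.4 Minor-closed classes

Let $\mathcal C$ be a minor-closed class that does not contain all simple rank-2 matroids. The Growth Rate Theorem [GKW] states that one of the following holds:

1. Its simple rank-$r$ members have $O(r)$ elements.
2. They have $O(r^2)$ elements, and $\mathcal C$ contains all graphic matroids.
3. $\mathcal C$ contains all $\mathbb F_q$-representable matroids for some $q$.

In the first two cases, the members of $\mathcal C$ are $O(k)$-coverable and $O(k^2)$-coverable respectively. Theorems 1 and 2, together with [HW], give the following trichotomy.

**Corollary 11.** Let $M_0$ be arbitrary and $M_1,\dots,M_{d-1}\in\mathcal C$. In the three cases, the worst-case size of a smallest reachable kernel is respectively $O(k^d)$, $k^{2d-1+o(1)}$ and $2^{\Theta(k)}$.

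## 5. No polynomial kernel for three matroids

### 5.1 Combining tests

A *test* on a set $V$ of Boolean variables consists of a nonempty set $W$ and two matroids $T_0,T_1$ on $W\cup(V\times\{0,1\})$. Its *size* is $3|V|+1$. For an assignment $\alpha$, put $S(\alpha)=\{(x,\alpha_x):x\in V\}$. The assignment *passes* if, for some $z\in W$, the set $S(\alpha)+z$ is independent in both $T_0$ and $T_1$.

A single matroid on $V\times\{0,1\}$ defines a test that checks whether $S(\alpha)$ is independent. To obtain it, add one coloop $z$ to form $T_0$, let $W=\{z\}$, and let $T_1$ be free.

**Lemma 12.** Given tests of total size $k$, possibly sharing variables, one can construct $M_0,M_1,M_2$ that have a common independent set of size $k$ if and only if some assignment passes all the tests. Here $M_2$ is a simple partition matroid. For $i=0,1$, the matroid $M_i$ is the direct sum of the matroids $T_i$ of the tests and a simple partition matroid.

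*Proof.* For each test, take a private copy of $W$ and three private copies $V^0,V^1,V^2$ of $V\times\{0,1\}$. Call each copy of $\{x\}\times\{0,1\}$ a *wire* of $x$. The parts of $M_2$ are the wires and the sets $W$. There are $k$ parts, so a feasible $k$-set picks one element of each $W$ and one bit on each wire.

To *tie* wires $\omega_1,\dots,\omega_t$, use the simple partition matroid whose parts pair the element 1 of $\omega_i$ with the element 0 of $\omega_{i+1}$, cyclically. A choice of one bit on each wire is independent in this matroid exactly when all the bits agree.

- In $M_0$, for each test, put $T_0$ on $W\cup V^0$. For each variable of the test, tie its wires in $V^1$ and $V^2$.
- In $M_1$, for each test, put $T_1$ on $W\cup V^1$. For each variable, tie all its wires in copies $V^0$ and $V^2$, across all tests.

The ties say that all wires of a variable agree. The other summands say that the resulting assignment passes every test. ∎

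We will also use the following representation over $\mathbb F_p$. In $\mathbb F_p^V\times\mathbb F_p$, represent $(x,b)$ by $(\mathbf e_x,b)$, and represent an element $z$ by $(\gamma,-\gamma_0)$. The set $S(\alpha)$ is a basis of the hyperplane $\{(u,\langle u,\alpha\rangle):u\in\mathbb F_p^V\}$. Therefore
$$S(\alpha)+z\text{ is independent}\iff\gamma_0+\langle\gamma,\alpha\rangle\ne0\text{ in }\mathbb F_p.\tag{6}$$

### 5.2 Proof of Theorem 3(a)

We use the low-degree polynomials of Barrington, Beigel and Rudich [BBR] to look up a string in an arbitrary table. Jansen and Pieterse [JP] used such polynomials in sparsification lower bounds for constraint satisfaction.

Call a test *explicit* if $T_0$ is given by a ternary matrix and $T_1$ by a binary matrix. A clause is an explicit test: use the matroid whose only circuit consists of the elements that falsify its literals. This matroid is representable over every field.

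**Lemma 13.** Given a nonempty set $W\subseteq\{0,1\}^h$, one can construct in time $2^{O(h)}$ explicit tests of total size $2^{o(h)}$ with the following property. An assignment $x$ to the variables $x_1,\dots,x_h$ extends to one passing all the tests if and only if $x\in W$.

*Proof.* For $p\in\{2,3\}$, let $Q_p$ be the least power of $p$ exceeding $\sqrt h$. For $z\in W$, let $\Delta$ be the Hamming distance between $x$ and $z$, and put
$$f_{z,p}(x)=\sum_{i=0}^{Q_p-1}(-1)^i\binom\Delta i .$$
Here $\binom\Delta i$ is the $i$th elementary symmetric polynomial in the mismatch indicators, each of which is $x_t$ or $1-x_t$. So $f_{z,p}$ is a multilinear integer polynomial of degree less than $3\sqrt h$.

Its value is 1 if $\Delta=0$, and $(-1)^{Q_p-1}\binom{\Delta-1}{Q_p-1}$ otherwise. By Lucas's theorem, it is nonzero modulo $p$ exactly when $Q_p$ divides $\Delta$. Since $Q_2Q_3>h$,
$$x=z\iff f_{z,2}(x)\not\equiv0\pmod 2\ \text{ and }\ f_{z,3}(x)\not\equiv0\pmod3 .$$

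For each $J\subseteq[h]$ with $2\le|J|\le3\sqrt h$, introduce a variable $x_J$. Enforce $x_J=\prod_{t\in J}x_t$ by clauses of total length $O(h)$. There are $2^{O(\sqrt h\log h)}$ variables, and each $f_{z,p}$ is an affine function of them.

Finally add one test whose set $W$ is the given table. Using (6), let $z$ represent $f_{z,3}$ in $T_0$ and $f_{z,2}$ in $T_1$. When the clauses hold, this test is passed exactly when $x\in W$. ∎

We use the following result of Dell and van Melkebeek, in the form stated in [DM, Section 2]. Suppose that the OR of $t$ instances of an NP-hard language, each of size at most $s$, reduces in polynomial time to one instance of a problem $\Pi$ with parameter $k\le t^{1/\gamma+o(1)}\operatorname{poly}(s)$. Then, for every $\varepsilon>0$, $\Pi$ has no kernel of size $O(k^{\gamma-\varepsilon})$ unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$.

Take $t$ instances of SAT of size at most $s$, padded to bit strings $y^1,\dots,y^t$ of length $s+1$. Introduce $\lceil\log_2t\rceil$ variables for an index $j$, and $s+1$ variables for a string $y$. Impose the following tests, each group with its own auxiliary variables.

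- By the Cook–Levin theorem, clauses of total length $\operatorname{poly}(s)$ enforce that $y$ encodes a satisfiable formula.
- For each $i\le s+1$, Lemma 13 enforces $(j,y_i)\in\{(l,y_i^l):l\in[t]\}$.

The second group says that $y=y^j$. So all tests can be passed exactly when some input formula is satisfiable.

Lemma 12 now gives, in polynomial time, an instance of the required form with $k\le t^{o(1)}\operatorname{poly}(s)$. The cited result applies for every $\gamma$, which proves (a). ∎

### 5.3 Proof of Theorem 3(b)

We construct one no-instance and many nearby yes-instances. This is the usual form of oracle lower bounds based on paving matroids [JK, DKS]. Lemma 7 lets us spread the hidden solutions over most of the ground set.

Put
$$\ell=\lfloor(k-3)/9\rfloor,\qquad a=\lfloor\ell/9\rfloor,\qquad n=\lfloor2^{\ell/40}\rfloor .$$
For large $k$ we have $2^{k/400}\le n/(30a)$.

**Vectors.** By Lemma 10, choose nonzero $u_1,\dots,u_n\in\mathbb F_2^\ell$, any $a$ of which have rank greater than $a/2$. There exist $v_1,\dots,v_n\in\mathbb F_2^\ell$ such that:

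1. any two of them agree in at most $2\ell/3$ coordinates;
2. the matrix $(\langle u_l,v_j\rangle)_{l,j}$ has no $a\times a$ all-ones submatrix;
3. for each $l$, at least $n/3$ indices $j$ have $\langle u_l,v_j\rangle=1$.

Indeed, choose the $v_j$ independently and uniformly. By Hoeffding's inequality and union bounds, the three failure probabilities are at most $n^2e^{-\ell/18}$, $(n^22^{-a/2})^a$ and $ne^{-n/18}$. All three tend to zero.

**The no-instance.** We use three tests on $V=[\ell]$.

For each parity $\pi\in\{0,1\}$, take all subsets of $V\times\{0,1\}$ of size at most $\ell$, except the sets $S(v)$ where $v\notin\{v_1,\dots,v_n\}$ has Hamming weight of parity $\pi$. Two excluded sets share at most $\ell-2$ elements, so the remaining sets form a sparse paving matroid. These two tests together are passed exactly by $v_1,\dots,v_n$.

The *main test* has $W=\{z_1,\dots,z_p\}$, where $p\le n$ is chosen below. By (6), let $T_1$ be a binary matroid in which $S(v)+z_l$ is independent exactly when $\langle u_l,v\rangle=1$. Let $T_0$ be the matroid of Lemma 7 with $r=\ell+1$ and
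$$H_j=S(v_j)\cup\{z_l:\langle u_l,v_j\rangle=1\}.$$
The lemma applies: by properties 1 and 2, any $a$ of these sets share at most $2\ell/3+a\le r-2a$ elements.

Apply Lemma 12, and add $k-(9\ell+3)$ common coloops to bring the parameter to $k$. There are at most $2k$ elements besides the $z_l$. Choose $p$ so that there are $N$ elements in all. Then $N/2\le p\le n$.

If $S(v_j)+z_l$ is independent in $T_1$, then it is an $r$-subset of $H_j$, so it is dependent in $T_0$. Hence this is a no-instance.

**The yes-instances.** Let $l\le p$ and $\langle u_l,v_j\rangle=1$. Define $M_0^{j,l}$ by replacing $H_j$ with $H_j-z_l$. Lemma 7 still applies, and $M_1$ and $M_2$ are unchanged. The set $I=S(v_j)+z_l$ now satisfies (4):

- For $B=\emptyset$, we have $|I|=r$.
- For $B=\{j\}$, we have $|I\cap H_B|=r-1$.
- If $B$ contains an index other than $j$, then $|I\cap H_B|\le2\ell/3+1\le r-a$.

So $v_j$ passes all three tests, and this is a yes-instance.

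**Indistinguishability.** A set independent in $M_0$ stays independent in $M_0^{j,l}$. A set dependent in $M_0$ either is dependent in an unchanged summand, or violates (4) for some $B$. In the second case it stays dependent unless $j\in B$. So, for each query, there are at most $a$ values of $j$ for which its answer can change. Also, $M_0$ and $M_0^{j,l}$ agree on every set avoiding $z_l$.

Choose $l\in[p]$ uniformly. Then choose $j$ uniformly subject to $\langle u_l,v_j\rangle=1$. By property 3, each value of $j$ has probability at most $3/n$.

Fix the algorithm's random bits and consider its run on the no-instance. The probability that some first-stage query has a different answer in $M_0^{j,l}$ is at most $3a\cdot2^{k/400}/n\le1/10$. The probability that $z_l\in R$ is at most $(N/20)/p\le1/10$. If neither event occurs, the runs on the two instances are identical.

A correct algorithm accepts the no-instance with probability at most $1/3$. It therefore accepts some yes-instance with probability at most $1/3+1/5<2/3$, a contradiction. ∎

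## 6. An open problem

For laminar matroids, the optimal exponent lies between $d$ and $2d-1$. We have not determined it.
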